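\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
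\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spech}{\operatorname{Spec}^{\mathrm{h}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\AMod}{A\text{-}\mathrm{Mod}_{\cK}}

\title{Separable extensions of tensor-triangular fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Ba16} Balmer proved that extension of scalars along a faithful separable commutative algebra in a tensor-triangulated category satisfies incomparability and preserves Krull dimension, provided the algebra has finite degree. We show that both statements are false without that hypothesis, even when the base is a Hom-finite tensor-triangular field in the sense of \cite{Ba10}. Every second countable local spectral space, and every projective variety in characteristic zero, is the spectrum of a separable extension of such a field. More generally, every flat projective morphism to a noetherian affine $\mQ$-scheme is induced on spectra by a separable extension.
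\end{abstract}

\maketitle

\section{Introduction}

A tt-ring is a separable commutative algebra $A$ in a tensor-triangulated category $\cK$. Its modules form a tensor-triangulated category by \cite{Ba11, Ba14}, and extension of scalars is the tensor-triangular version of a finite \'etale morphism. The induced map on Balmer spectra
\begin{equation}\label{eq:phi}
\varphi_A:\Spc(\AMod)\;\to\;\Spc\cK
\end{equation}
was studied in \cite{Ba16}, where it was used to generalise Quillen stratification. This map is always closed, with image $\supp A$, see \cite[Theorem~3.4]{Ba16}. If $A$ has \emph{finite degree}, then \cite[Theorem~1.5]{Ba16} states in addition that the fibres are finite, that distinct primes in a fibre are incomparable, and that $\Spc(\AMod)$ and $\supp A$ have the same Krull dimension.

At the time no tt-ring of infinite degree was known. Balmer asked in \cite{Ba14} whether any exist, and G\'omez gave examples in \cite{Go}. To our knowledge it has remained open whether incomparability and invariance of dimension actually require finite degree. The hypothesis is still carried along in applications which need discrete fibres, see for instance \cite[\S 3]{VR}.

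In this note we show that it cannot be removed, and that without it the fibres satisfy essentially no local restriction. This happens already when $\cK$ is a tt-field in the sense of \cite[\S 4.3]{Ba10}, so that $\Spc\cK$ is a point. In Theorem~\ref{thm:spaces} we prove that the local spaces which occur as $\Spc(\AMod)$, for $\cK$ a countable tt-field, are precisely the second countable local spectral spaces. We also realise as $\varphi_A$ every flat projective morphism to a noetherian affine $\mQ$-scheme. Both results follow from Theorem~\ref{thm:main}, which replaces any graded dg algebra with perfect homogeneous components by a tt-ring, without changing the map on spectra.

The construction goes as follows. We add to a graded algebra $B$ its dual as a square-zero ideal, which leaves the spectrum unchanged and produces a Frobenius algebra $R$. Next we form the category of partition diagrams with blocks labelled by $R$, and let $\cK$ be its category of perfect complexes. The object consisting of one point is a tt-ring, whose modules are described by diagrams with a marked block. The main point is that the trace pairing on diagrams is triangular, and therefore perfect. This forces the perfect complexes over $R$ to split off from $\AMod$ and to account for all of its thick tensor ideals.

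\begin{remark*}
Partition categories go back to Deligne \cite{De}. Versions with labelled blocks interpolate representation categories of wreath products, see \cite{Kn, Mo}, and the categories attached to non-semisimple Frobenius algebras are studied in \cite{KOK, Me}. The technique of obtaining counterexamples in tensor-triangular geometry from complexes over Deligne-type categories was used in \cite{BHR, Co}, for the Nerves of Steel Conjecture. In contrast to those examples, the homological spectrum of our tt-fields is a point, see Remark~\ref{rem:hom}. A stronger notion of tt-field, which also requires every object of the big category to be a coproduct of compact objects, was proposed in \cite{BKS}. The two notions differ by \cite{BHR}, and we make no claims about the stronger one.
\end{remark*}

\section{Preliminaries}

\subsubsection{Conventions}\label{conv} We let $S$ be a commutative ring and $\bk$ a field. All signs are given by the Koszul rule, so that complexes of $S$-modules can be tensored over unordered finite index sets. We write $V^\vee=\Hom_S(V,S)$.

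We call a complex of $S$-modules \emph{finite} if it is homotopy equivalent to a bounded complex of finitely generated projective modules. Over a field, this just means that the total cohomology is finite-dimensional. Finite complexes are closed under cones, tensor products and duals. For them, the maps $V\to V^{\vee\vee}$ and $V^\vee\otimes W^\vee\to(V\otimes W)^\vee$ are homotopy equivalences. A chain map $V\otimes W\to S$, with $V$ and $W$ finite, is a \emph{perfect pairing} if $V\to W^\vee$, or equivalently $W\to V^\vee$, is a homotopy equivalence.

\subsection{Spectra, fields and separable extensions}

\subsubsection{} All our tensor-triangulated categories (\emph{tt-categories}) are essentially small, idempotent complete and rigid, and they will all come from dg categories. We write $x^\ast$ for the dual of $x$, $\langle x\rangle$ for the thick tensor ideal generated by $x$, and $\Hom^\bullet(x,y)=\bigoplus_n\Hom(x,\Sigma^ny)$.

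Recall from \cite{Ba05} that the supports of objects form a basis of closed sets of the spectrum and separate its points, and that $\supp x$ depends only on $\langle x\rangle$. For a tt-functor $F$ we have $\supp Fx=\Spc(F)^{-1}(\supp x)$. We will also use the following.
\begin{equation}\label{eq:surj}
\text{If $Ff=0$ implies $f^{\otimes n}=0$ for some $n$, then $\Spc(F)$ is surjective.}
\end{equation}
This is \cite[Theorem~1.3]{Ba18}.

The first part of the next lemma is the familiar argument by which semi-orthogonal decompositions of Calabi--Yau categories are orthogonal.

\begin{lemma}\label{lem:split}
Let $G:\cL\to\cM$ be a fully faithful tt-functor with a right adjoint $\Gamma$. Assume that, for every $x\in\cM$,
\begin{equation}\label{eq:CY}
\Hom^\bullet(\unit,x)=0\quad\Longrightarrow\quad\Hom^\bullet(x,\unit)=0.
\end{equation}
\begin{enumerate}
\item Every $x\in\cM$ decomposes as $G\Gamma x\oplus c$, with $\Hom^\bullet(\unit,c)=0$.
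\item The map $\Spc(G)$ is a homeomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Complete the counit to a triangle $G\Gamma x\to x\to c\to\Sigma G\Gamma x$. Since $G$ is fully faithful, we have $\Gamma c=0$. For all $l\in\cL$ we thus find $\Hom^\bullet(\unit,c\otimes (Gl)^\ast)=\Hom^\bullet(Gl,c)=0$. By \eqref{eq:CY}, also $\Hom^\bullet(c,Gl)=\Hom^\bullet(c\otimes(Gl)^\ast,\unit)=0$. Hence the triangle splits, which proves (1).

Now take $x\in\cM$ and set $l=\Gamma(x\otimes x^\ast)$. By (1), $Gl$ is a summand of $x\otimes x^\ast$, so $Gl\in\langle x\rangle$. By adjunction, the coevaluation $\unit\to x\otimes x^\ast$ factors through $Gl$. The coevaluation becomes a split monomorphism after tensoring with $x$, so $x$ is a summand of $Gl\otimes x$. Therefore $\langle x\rangle=\langle Gl\rangle$, and
\[\supp x=\Spc(G)^{-1}(\supp l).\]
As supports separate points, $\Spc(G)$ is injective. It is surjective by \eqref{eq:surj}. Finally, this bijection sends each basic closed set $\supp x$ to a closed set $\supp l$, which proves (2).
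\end{proof}

\subsubsection{} A morphism $f$ in a tt-category is \emph{faithful} if $f\otimes g=0$ implies $g=0$, and an object is faithful if its identity morphism is. Following \cite[\S 4.3]{Ba10}, a \emph{tt-field} is a non-zero tt-category in which all non-zero objects are faithful. A $\bk$-linear tt-category is \emph{Hom-finite} if all spaces $\Hom^\bullet(x,y)$ are finite-dimensional. A category is \emph{countable} if it is equivalent to one with countably many morphisms. The spectrum of a countable tt-category is second countable, since it has only countably many supports.

\subsubsection{} A \emph{tt-ring} in $\cK$ is a commutative algebra $A$ whose multiplication has a section as a morphism of $A$-bimodules. In the tt-category $\AMod$, a triangle is distinguished if and only if it is so in $\cK$, and every object is a summand of a free module, see \cite{Ba11, Ba14}. Extension of scalars is a tt-functor $F_A$, and $\varphi_A=\Spc(F_A)$. Such functors are recognised by the following case of \cite[Theorem~2.9]{BDS}. The projection formula required there is automatic, as $\cK$ is rigid.

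\begin{lemma}\label{lem:BDS}
Let $F:\cK\to\cM$ be a tt-functor with right adjoint $U$. If the counit $FU\to\id$ has a natural section, then $A=U(\unit)$ is a tt-ring and there is an equivalence of tt-categories $\cM\simeq\AMod$ which identifies $F$ with $F_A$.
\end{lemma}

\subsection{Graded algebras}

\subsubsection{} By a \emph{tensor dg category} we mean an essentially small $S$-linear symmetric monoidal dg category $\cA$ in which every object has a dual. All structure morphisms, including evaluations and coevaluations, are closed of degree zero. We write $\Perf(\cA)$ for the idempotent completion of the homotopy category of twisted complexes over $\cA$, see \cite{BK}. It is a tt-category, and it can be identified with the category of compact objects in the derived category of dg $\cA$-modules.

Both dg functors and closed dg natural transformations of degree zero extend to $\Perf$. Symmetric monoidal dg functors extend to tt-functors, and fully faithful dg functors remain fully faithful.

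\subsubsection{}\label{graded} Let $\Lambda$ be an abelian group and $B=\bigoplus_{\lambda\in\Lambda}B_\lambda$ a $\Lambda$-graded commutative dg $S$-algebra. We refer to $\lambda$ as the \emph{weight}; it plays no role in the sign rule. We view $B$ as a tensor dg category with object set $\Lambda$ and with $B_{\beta-\alpha}$ as the complex of morphisms from $\alpha$ to $\beta$. Then $\Perf(B)$ is the tt-category of perfect graded dg $B$-modules.

If $B$ is an ordinary graded ring, then \cite[Theorem~4.7]{DS} identifies $\Spc\Perf(B)$ with the space $\Spech B$ of homogeneous prime ideals. Here the cone of a homogeneous element $f$ has support $V(f)$. In particular, $\Spc\Perf(S)\cong\Spec S$.

\begin{definition}
A \emph{proper} $S$-algebra is a graded commutative dg $S$-algebra $B$, for some $\Lambda$, such that every $B_\lambda$ is a finite complex.
\end{definition}

\begin{lemma}\label{lem:sqzero}
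Let $N$ be a graded dg $B$-module, and let $R=B\oplus N$ be the extension with $N^2=0$. Then $i:\Perf(B)\to\Perf(R)$ induces a homeomorphism on spectra.
\end{lemma}
\begin{proof}
The projection $R\to B$ gives $p:\Perf(R)\to\Perf(B)$ with $p\circ i\cong\id$. It thus suffices to show that $\Spc(p)$ is surjective. Let $f:x\to y$ satisfy $pf=0$, and work in the derived category of graded dg $R$-modules. The composite $x\to y\to B\otimes^L_Ry$ vanishes, so $f$ factors through $\nu\otimes y$, where $\nu:N\to R$ is the inclusion. The morphism $\nu\otimes\nu:N\otimes^L_RN\to R$ factors through the multiplication $N\otimes_RN\to R$, which is zero. Hence $f\otimes f=0$, and \eqref{eq:surj} applies.
\end{proof}

We will use two sources of proper algebras.

\begin{lemma}\label{lem:proj}
Let $S$ be a noetherian $\mQ$-algebra and $f:X\to\Spec S$ a projective morphism. Assume that $f$ is flat or that $S$ is regular. Then there is a proper $S$-algebra $B$ for which the map $\Spc\Perf(B)\to\Spec S$ is identified with $f$.
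\end{lemma}
\begin{proof}
Write $X=\Proj C$, with $C$ a graded quotient of $S[x_0,\dots,x_r]$. The \v{C}ech complex
\[\textstyle\bigoplus_iC[x_i^{-1}]\to\bigoplus_{i<j}C[(x_ix_j)^{-1}]\to\cdots\]
computes $R\Gamma(X,\cO(n))$ in weight $n$. As $\mQ\subset S$, the Thom--Whitney construction of \cite{NA} replaces it by a quasi-isomorphic graded commutative dg $C$-algebra $B'$.

Tensoring with the \v{C}ech complex is the localisation of the derived category of graded $C$-modules which kills the twists of the Koszul complex on $x_0,\dots,x_r$. By \cite[Theorem~2.1]{Ne}, $\Perf(B')$ is therefore the idempotent completion of the quotient of $\Perf(C)$ by the ideal generated by this Koszul complex. By \ref{graded} and \cite[Proposition~3.11 and Corollary~3.14]{Ba05}, its spectrum is $\Spech C\setminus V(x_0,\dots,x_r)=X$, compatibly with the maps to $\Spec S$.

Finally, choose a quasi-isomorphism $B\to B'$ from a semi-free graded commutative dg $S$-algebra. This does not change $\Perf$. Each $B_n$ is a K-projective complex quasi-isomorphic to $R\Gamma(X,\cO(n))$. The latter is a perfect complex under either assumption, so $B_n$ is finite.
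\end{proof}

A spectral space is \emph{local} if it has exactly one closed point.

\begin{lemma}\label{lem:local}
Let $\bk$ be a countable field and $Y$ a second countable local spectral space. There is a $\mZ$-graded commutative $\bk$-algebra $B$, with finite-dimensional components, such that $\Spech B\cong Y$.
\end{lemma}
\begin{proof}
By Hochster's theorem \cite[Theorem~6]{Ho}, whose construction works over any field, we can write $Y=\Spec T$ for a $\bk$-algebra $T$. It is local, say with maximal ideal $\fm$. There is a countable subspace $\fn\subset\fm$, closed under multiplication, with the following properties.
\begin{enumerate}
\item[(a)] The sets $D(f)$, for $f\in\fn$, form a basis of $Y\setminus\{\fm\}$.
\item[(b)] If $f,g_1,\dots,g_r\in\fn$ and $D(f)\subset\bigcup_iD(g_i)$, then a power of $f$ lies in $\sum_ig_i\fn$.
\end{enumerate}
Indeed, $Y$ has countably many quasi-compact open subsets, so countably many elements suffice for (a). Each instance of (b) can be witnessed with coefficients in $\fm$, by multiplying a relation in $T$ by $f$. We obtain $\fn$ by alternately adjoining such coefficients and closing under the algebra operations, countably many times.

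Choose recursively finite-dimensional subspaces $0=V_1\subset V_2\subset\cdots$ with union $\fn$, such that $V_pV_q\subset V_{p+q-1}$ for all $p,q\ge1$. Set
\[B=\bk\oplus\bigoplus_{n\ge1}V_nt^n\;\subset\;T[t],\qquad\psi:Y\to\Spech B,\quad\fp\mapsto B\cap\fp[t].\]
We have $\psi^{-1}(D(ft^n))=D(f)$, and $Y$ is the only open set containing $\fm$. So $\psi$ is a topological embedding by (a).

It remains to show that every $\fq\in\Spech B$ is in the image. For $f\in V_n$ we have, in $B$,
\[(ft^{n+1})^2=(ft^n)(ft^{n+2})\qquad\text{and}\qquad(ft^n)^3=(ft^{n+1})(f^2t^{2n-1}).\]
Hence the condition $ft^n\in\fq$ does not depend on the choice of $n$ with $f\in V_n$. Let $P\subset\fn$ be the set of $f$ which satisfy it. Then $\fn\setminus P$ is closed under multiplication.

We claim that $\fn\setminus P$ is disjoint from the ideal of $T$ generated by $P$. If $f\in\fn$ lies in that ideal, then (b) gives $f^m=\sum_ig_ih_i$ with $m\ge1$, $g_i\in P$ and $h_i\in\fn$. Choose $a$ with all $g_i\in V_a$. For large $n$ we obtain
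\[(ft^n)^m=\sum_i(g_it^a)(h_it^{mn-a})\in\fq,\]
so $f\in P$, which proves the claim. Consequently there is a prime $\fp$ of $T$ with $\fp\cap\fn=P$, and then $\psi(\fp)=\fq$.
\end{proof}

\section{The counterexamples}

In this section we fix a proper $S$-algebra $B$, graded by $\Lambda$.

\subsection{Construction of the dg categories}

\subsubsection{} Let $N$ be the graded dg $B$-module with $N_\lambda=(B_{-\lambda})^\vee$. The square-zero extension $R=B\oplus N$ is again a proper $S$-algebra. It comes with the chain map
\[\tau:R_0\to S,\qquad\tau(b+n)=n(1).\]
Multiplication followed by $\tau$ is the evaluation pairing between $B_\lambda$ and $N_{-\lambda}$, which is perfect.

\subsubsection{} A \emph{weighted set} is a finite set $I$ with a function $w:I\to\Lambda$. For $b\subset I$ we put $w(b)=\sum_{i\in b}w(i)$. We write $\bar I$ for the same set with opposite weights, and $[\alpha]$ for a single point of weight $\alpha$. Define the finite complex
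\[\Theta(I)\;=\;\bigoplus_{\pi}\;\bigotimes_{b\in\pi}R_{w(b)},\]
where $\pi$ runs over the set partitions of $I$. In particular, $\Theta(\varnothing)=S$. The complex $\Theta(I)$ is spanned by \emph{diagrams}, meaning partitions of $I$ in which each block $b$ carries a label from $R_{w(b)}$.

\subsubsection{}\label{defD} The dg category $\cD$ has weighted sets as objects, and $\cD(I,J)=\Theta(\bar I\sqcup J)$.

To compose diagrams $I\to J$ and $J\to L$, view the blocks of both as subsets of $I\sqcup J\sqcup L$. They generate a partition of this set, whose parts we call \emph{components}. For each component $c$, multiply the labels of all blocks contained in it. Every point of $J$ occurs once in each diagram, with opposite weights. So the product has the weight of $c\setminus J$, computed in $\bar I\sqcup L$. If $c\not\subset J$, then $c\setminus J$ becomes a block of the composite, labelled by this product. If $c\subset J$, we apply $\tau$ to the product and retain the result as a scalar.

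Composition is a chain map. It is associative, since both bracketings of a triple composite are obtained by applying the above recipe to the three diagrams at once. The identity of $I$ is the diagram which pairs every point with its copy and has all labels equal to $1$. Disjoint union makes $\cD$ into a tensor dg category, with $\unit=\varnothing$. The dual of $I$ is $\bar I$, and the evaluation and coevaluation are given by the same diagram as the identity.

\subsubsection{} We also need a marked version $\cD_\ast$. Its objects are pairs $(\alpha,I)$, with $\alpha\in\Lambda$ and $I$ a weighted set, and
\[\cD_\ast\big((\alpha,I),(\beta,J)\big)\;=\;\Theta\big([\beta-\alpha]\sqcup\bar I\sqcup J\big).\]
We denote the point of $[\beta-\alpha]$ by $\ast$ and call its block the \emph{marked block}. Diagrams are composed as in \ref{defD}, after identifying their two marked points with the marked point of the composite. Thus the component of $\ast$ always survives as the marked block, and $\tau$ is never applied to it.

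We set $(\alpha,I)\otimes(\beta,J)=(\alpha+\beta,I\sqcup J)$. The tensor product of two diagrams is their disjoint union, in which the marked points are identified, the marked blocks are merged, and their labels are multiplied. This makes $\cD_\ast$ into a tensor dg category, with $\unit=(0,\varnothing)$ and $(\alpha,I)^\ast=(-\alpha,\bar I)$. The identities and structure morphisms are those of $\cD$, together with a block $\{\ast\}$ labelled by $1$.

The full subcategory of $\cD$ on $\varnothing$ is $S$. The full subcategory of $\cD_\ast$ on the objects $(\alpha,\varnothing)$ is the tensor dg category of $R$ from \ref{graded}.

\begin{lemma}\label{lem:gram}
For every weighted set $I$, the pairing $\Theta(I)\otimes\Theta(\bar I)\to S$, given by composition of morphisms $\varnothing\to I\to\varnothing$ in $\cD$, is perfect.
\end{lemma}
\begin{proof}
The decomposition $R=B\oplus N$ splits $\Theta(I)$ into subcomplexes $\Theta_{\pi,\sigma}(I)$. Here $\pi$ is a partition and $\sigma\subset\pi$ is the set of blocks labelled by $N$, the other blocks being labelled by $B$. Put
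\[d(\pi,\sigma)=|\pi|-2|\sigma|,\qquad\Theta^{(d)}(I)=\bigoplus_{d(\pi,\sigma)=d}\Theta_{\pi,\sigma}(I).\]

Suppose that $\Theta_{\pi,\sigma}(I)$ and $\Theta_{\pi',\sigma'}(\bar I)$ pair non-trivially. The components are the blocks of the join $\pi\vee\pi'$. Since $\tau(B_0)=0$ and $N^2=0$, each component carries exactly one label from $N$. Hence $|\pi\vee\pi'|=|\sigma|+|\sigma'|$, and
\[d(\pi,\sigma)+d(\pi',\sigma')\;=\;\big(|\pi|-|\pi\vee\pi'|\big)+\big(|\pi'|-|\pi\vee\pi'|\big)\;\ge\;0.\]
Equality forces $\pi'=\pi$, and then $\sigma'=\pi\setminus\sigma$.

Conversely, the pairing between $\Theta_{\pi,\sigma}(I)$ and $\Theta_{\pi,\pi\setminus\sigma}(\bar I)$ is a tensor product, over the blocks of $\pi$, of evaluation pairings between components of $B$ and $N$. It is therefore perfect. Moreover, $(\pi,\sigma)\mapsto(\pi,\pi\setminus\sigma)$ is an involution which changes the sign of $d$.

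It follows that $\Theta^{(d)}(I)\to\Theta^{(d')}(\bar I)^\vee$ is zero for $d'<-d$, and a homotopy equivalence for $d'=-d$. So $\Theta(I)\to\Theta(\bar I)^\vee$ is given by a finite triangular matrix of chain maps, with homotopy equivalences on the diagonal.
\end{proof}

\subsubsection{} We define two dg functors
\[F:\cD\to\cD_\ast,\quad I\mapsto(0,I),\qquad\text{and}\qquad U:\cD_\ast\to\cD,\quad(\alpha,I)\mapsto[\alpha]\sqcup I.\]
The functor $F$ adds to a diagram the block $\{\ast\}$ with label $1$, and it is symmetric monoidal. For a diagram $(\alpha,I)\to(\beta,J)$, the functor $U$ replaces $\ast$, inside its block, by the point $[\alpha]$ of the source and the point $[\beta]$ of the target. This respects composition, because the component of the middle point contains the two outer ones.

\begin{lemma}\label{lem:adj}
The functor $U$ is right adjoint to $F$, and the counit has a natural section. The unit, counit and section are closed of degree zero.
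\end{lemma}
\begin{proof}
Consider the morphisms
\[\eta:I\to[0]\sqcup I,\qquad\varepsilon:(0,[\alpha]\sqcup I)\to(\alpha,I),\qquad s:(\alpha,I)\to(0,[\alpha]\sqcup I).\]
Each consists of the identity diagram on $I$ and one further block, with label $1$. For $\eta$ this block is the point $[0]$. For $\varepsilon$ and $s$ it consists of $\ast$ and the point $[\alpha]$.

The naturality of $\eta$ is clear. Let $f:(\alpha,I)\to(\beta,J)$ be a diagram. Both $f\circ\varepsilon$ and $\varepsilon\circ FU(f)$ are obtained from $f$ by adding the point $[\alpha]$ of the source to the marked block. Both $s\circ f$ and $FU(f)\circ s$ are obtained from $f$ by adding the point $[\beta]$ of the target to the marked block. So $\varepsilon$ and $s$ are natural.

In the composites $\varepsilon F\circ F\eta$ and $\varepsilon\circ s$, the extra blocks merge into the block $\{\ast\}$. In $U\varepsilon\circ\eta U$, they merge into the block joining the two copies of $[\alpha]$. All labels are $1$, so these three composites are identities.
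\end{proof}

\subsection{The homotopy categories}

We set $\cK=\Perf(\cD)$ and $\cM=\Perf(\cD_\ast)$. The full subcategories described above give fully faithful tt-functors
\[H:\Perf(S)\to\cK\qquad\text{and}\qquad G:\Perf(R)\to\cM.\]
Lemma~\ref{lem:adj} extends to $\cK$ and $\cM$, so Lemma~\ref{lem:BDS} yields the following.

\begin{corollary}\label{cor:etale}
The object $A=U(\unit)=[0]$ is a tt-ring in $\cK$, and $F:\cK\to\cM$ is equivalent to $F_A:\cK\to\AMod$.
\end{corollary}

Concretely, the unit of $A$, its multiplication, and the section of the multiplication are all given by diagrams with a single block, labelled by $1$.

\begin{proposition}\label{prop:homeo}
Both $H$ and $G$ satisfy the hypotheses of Lemma~\ref{lem:split}. In particular, they induce homeomorphisms on spectra.
\end{proposition}
\begin{proof}
We start with the right adjoints. On the derived categories of all dg modules, $H$ and $G$ are given by induction, which is left adjoint to restriction. It suffices to check that restriction sends representable modules to perfect ones.

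For $H$, the module represented by $J$ restricts to the finite complex $\Theta(J)$. For $G$, the module represented by $(\beta,J)$ restricts to
\[\alpha\;\mapsto\;\Theta([\beta-\alpha]\sqcup J)\;=\;\bigoplus_{J'\subset J}R_{\beta+w(J')-\alpha}\otimes\Theta(J\setminus J'),\]
where $J'\cup\{\ast\}$ is the marked block. The algebra $R$ acts on the label of the marked block. So this is a finite direct sum of representable $R$-modules tensored with finite complexes, and hence it is perfect.

Now we verify \eqref{eq:CY}. Let $\cA$ be $\cD$ or $\cD_\ast$, and let $\theta:\cA(\unit,\unit)\to S$ be $\id_S$ or $\tau$, respectively. For a twisted complex $x$ over $\cA$, composition followed by $\theta$ defines a chain map
\begin{equation}\label{eq:dual}
\cA(x,\unit)\to\cA(\unit,x)^\vee,
\end{equation}
which is dg natural in $x$. For $x=I\in\cD$, this comes from the pairing in Lemma~\ref{lem:gram} for $I$. For $x=(\alpha,I)\in\cD_\ast$, it comes from the pairing in Lemma~\ref{lem:gram} for $[\alpha]\sqcup I$, since $\theta$ applies $\tau$ to the one remaining component. So \eqref{eq:dual} is a homotopy equivalence of finite complexes for all $x\in\cA$.

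Both sides commute with shifts and cones, so the same holds for all twisted complexes. Passing to direct summands, we obtain
\[\RHom(x,\unit)\;\cong\;\RHom_S(\RHom(\unit,x),S)\]
in the derived category of $S$, for every $x\in\Perf(\cA)$. This implies \eqref{eq:CY}.
\end{proof}

\begin{corollary}\label{cor:field}
If $S=\bk$ is a field, then $\cK$ is Hom-finite, $\Hom^\bullet(\unit,\unit)=\bk$, and every non-zero morphism in $\cK$ is faithful. In particular, $\cK$ is a tt-field.
\end{corollary}
\begin{proof}
The first two claims hold because the complexes $\Theta(I)$ are finite and $\Theta(\varnothing)=\bk$.

Let $f:x\to y$ be non-zero, with mate $\hat f:\unit\to x^\ast\otimes y$. By Lemma~\ref{lem:split}(1), we can write $x^\ast\otimes y=H(V)\oplus c$, with $V\in\Perf(\bk)$ and $\Hom(\unit,c)=0$. So $\hat f$ comes from a non-zero morphism $\bk\to V$ in $\Perf(\bk)$, and is thus a split monomorphism. If $f\otimes g=0$, then $\hat f\otimes g=0$, and composing with a retraction of $\hat f$ gives $g=0$.
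\end{proof}

\begin{remark}\label{rem:hom}
For $S=\bk$, the homological spectrum of $\cK$ is also a point. Indeed, a non-zero Serre tensor ideal in the category of finitely presented $\cK$-modules contains the image of a non-zero morphism $f:x\to y$ of $\cK$. The monomorphism $\hat f$ factors through $x^\ast\otimes\operatorname{im}f$, so the ideal contains $\unit$.

However, $\cK$ differs from the classical examples of fields in that nilpotent endomorphisms can have non-zero trace. Let $B$ be a non-zero ordinary graded $\bk$-algebra and choose $n\in N_0$ with $\tau(n)=1$. The endomorphism of $A$ given by one block with label $n$ then has square zero and trace $1$.
\end{remark}

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $B$ be a proper algebra over a commutative ring $S$. There exist a rigid tt-category $\cK$, a tt-ring $A\in\cK$, and a commutative square of tt-functors
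\[\xymatrix{\Perf(S)\ar[r]\ar[d]&\cK\ar[d]^{F_A}\\ \Perf(B)\ar[r]&\AMod}\]
in which both horizontal functors induce homeomorphisms on spectra. If $S$ is a field, then $\cK$ is a Hom-finite tt-field.
\end{theorem}
\begin{proof}
We take $\cK$ and $A$ as above, and identify $\AMod$ with $\cM$ by Corollary~\ref{cor:etale}. The upper functor is $H$, and the lower one is
\[\Perf(B)\xrightarrow{\;i\;}\Perf(R)\xrightarrow{\;G\;}\cM.\]
The square commutes, as both composites are induced by the $S$-linear dg functor $S\to\cD_\ast$ which picks out $\unit$. The horizontal functors induce homeomorphisms by Lemma~\ref{lem:sqzero} and Proposition~\ref{prop:homeo}. The last statement is Corollary~\ref{cor:field}.
\end{proof}

\begin{example}
Let $\bk$ be any field and $E$ any set. The polynomial ring $B=\bk[x_e\mid e\in E]$, graded by $\bigoplus_E\mZ$, is proper. Its homogeneous primes are generated by subsets of the variables. Hence $\Spc\cK$ is a point, while $\Spc(\AMod)$ is the product of $E$ copies of the Sierpi\'nski space.

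For $|E|=d$ finite, this space has Krull dimension $d$. So incomparability and invariance of dimension fail already for $B=\bk[x]$, even though $A$ is faithful. By \cite[Theorem~1.5]{Ba16}, $A$ has infinite degree whenever $E\neq\varnothing$. Every spectral space embeds into a power of the Sierpi\'nski space, and therefore into a fibre of some map \eqref{eq:phi}.
\end{example}

\begin{theorem}\label{thm:spaces}
\begin{enumerate}
\item Let $\bk$ be a countable field. A local spectral space is homeomorphic to $\Spc(\AMod)$, for a tt-ring $A$ in a countable $\bk$-linear tt-field $\cK$, if and only if it is second countable. In that case $\cK$ can be chosen Hom-finite.
\item Let $X$ be a projective scheme over a field of characteristic zero. Then the underlying space of $X$ is homeomorphic to $\Spc(\AMod)$, for a tt-ring $A$ in a Hom-finite tt-field $\cK$.
\item Let $S$ be a noetherian $\mQ$-algebra and $f:X\to\Spec S$ a projective morphism, with $f$ flat or $S$ regular. Then the continuous map underlying $f$ is isomorphic to $\varphi_A$, for a tt-ring $A$ in a rigid tt-category.
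\end{enumerate}
\end{theorem}
\begin{proof}
If $\cK$ is countable, then so is $\AMod$, and hence its spectrum is second countable. Conversely, let $Y$ be a second countable local spectral space, and apply Theorem~\ref{thm:main} to the algebra $B$ from Lemma~\ref{lem:local}. By \ref{graded}, we obtain
\[\Spc(\AMod)\cong\Spech B\cong Y.\]
Since $\Lambda=\mZ$ and $B$ are countable, and the components of $B$ are finite-dimensional, the categories $\cD$ and $\cK$ are countable. This proves (1).

Parts (2) and (3) follow by applying Theorem~\ref{thm:main} to the algebra from Lemma~\ref{lem:proj}.
\end{proof}

\end{document}
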